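\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathcal{H}}}
\def\CC{{\mathcal{C}}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Cov}{\operatorname{Cov}}

\numberwithin{equation}{section}

\begin{document}

\title[Hecke crossed products and bounded functions]{Representations of Hecke
crossed products\\ and dilations on spaces of bounded functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen and Raeburn proved that certain semigroup crossed products arising from
Hecke pairs have the same representation theory as a totally disconnected
group. We give a short, self-contained proof of their theorem. The required
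representation of the group is given by the usual formula for an induced
representation, acting on a space of bounded functions with the supremum norm.
\end{abstract}

\maketitle

Let $M$ be a subgroup of a group $\Gamma$ which is commensurable with each of
its conjugates. In any unitary representation of $\Gamma$, the Hecke algebra of
$(\Gamma,M)$ acts on the $M$-fixed vectors. Hall \cite{H} found conditions under
which this identifies the representations of the Hecke algebra with the category
$\CC(\Gamma,M)$ of those unitary representations of $\Gamma$ in which the
$M$-fixed vectors generate the whole space. For a class of semi-direct products
$\Gamma=N\rtimes G$, which includes the example of Bost and Connes \cite{BC},
the Hecke $C^*$-algebra is a crossed product $C^*(N/M)\rtimes_\alpha S$ by an Ore
semigroup \cite{LL}. For this class, Larsen and Raeburn constructed a locally
compact completion $\Gamma_\infty$ of $\Gamma$, and proved that three categories
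are equivalent: the continuous unitary representations of $\Gamma_\infty$, the
category $\CC(\Gamma,M)$, and the representations of the crossed product
\cite[Theorem~3.1]{LR}.

Their proof has several layers. It starts from Laca's dilation theorem for
isometric representations of $S$ \cite{L}, and builds a representation of $N$ on
the dilation space one subspace at a time. Calculations with Haar measure then
identify the minimal automorphic dilation of $\alpha$. The argument is completed
by Laca's extension lemma for covariant representations, his theorem on full
corners, and Rieffel's theory of Morita equivalence. Kaliszewski, Landstad and
Quigg \cite{KLQ} have given another approach, which applies to more general
Hecke pairs. It uses the Schlichting completion and the imprimitivity theorems
of Fell and Rieffel, and exhibits the Hecke $C^*$-algebra as a full corner in a
group $C^*$-algebra; to reach the semigroup crossed product from there, one
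appeals to \cite{LL} or \cite{L}.

Here we replace these ingredients by one formula. A representation of the
crossed product on $H$ consists of unitaries $Y_n$ and isometries $V_s$. We take
the bounded functions $f:G\to H$ satisfying $f(g)=V_s^*f(sg)$, and let
$\Gamma_\infty$ act on them as it would in the representation induced from $Y$.
The supremum norm on these functions is a Hilbert-space norm, and the $M$-fixed
vectors are a copy of $H$. There is no quotient or completion of a Hilbert space
to form, and the operators are defined everywhere from the start, so the group
law and functoriality are immediate. Because the formula makes sense for
$\Gamma_\infty$ and not just for $\Gamma$, it gives both equivalences at once.
Beyond the definitions, we use only elementary facts about Hilbert space.

In \S\ref{seccov} we express the covariance relation in terms of fixed vectors.
The construction is in \S\ref{secdil}, and in \S\ref{secmain} we deduce the
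theorem of Larsen and Raeburn, with their hypotheses. The rest of the paper is
not needed for the proof: \S\ref{secex} contains two examples, and in the
Appendix we check that our equivalence is implemented by Laca's
dilation-extension, as it is in \cite{LR}.

The ideas behind the construction have a history. The dilation in \cite{L},
which follows Douglas \cite{D}, is a direct limit made from functions on $S$
which eventually satisfy $f(ts)=V_tf(s)$. Our space is the corresponding inverse
limit, and that the two limits agree is the Hilbert-space form of the martingale
convergence theorem. Dutkay and Jorgensen \cite{DJ} have used spaces of
martingales to dilate covariant systems involving a single isometry. The passage
from representations of $\Gamma$ to covariant pairs is that of
\cite[Theorem~1.1]{LR}. Our contribution is the observation that the inverse
limit, when indexed by all of $G$, carries the induced action of
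$\Gamma_\infty$, and that the whole theorem can be read off from this action.

\subsection*{Conventions}

Representations of $C^*$-algebras are nondegenerate, continuity of a unitary
representation means strong continuity, and the morphisms in our categories are
the bounded intertwining operators. If a group $L$ acts unitarily on $\HH$, then
$\HH^L$ is the subspace of fixed vectors. A subspace \emph{generates} a
representation if its translates have dense linear span. We regard $N$ and $G$
as subgroups of $N\rtimes_\psi G$, so that $gng^{-1}=\psi_g(n)$.

\section{Covariance as a condition on fixed vectors}\label{seccov}

We fix a group $G$ and a subsemigroup $S$ such that $G=S^{-1}S$; in other words,
$S$ is an Ore semigroup and $G$ is its enveloping group. We also fix a
homomorphism $\psi:G\to\Aut N$ and a normal subgroup $M$ of $N$ such that
\[
M\subset\psi_s(M)\ \text{ and }\ |\psi_s(M):M|<\infty\ \text{ for $s\in S$},
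\qquad \textstyle{\bigcap_{s\in S}\psi_s^{-1}(M)=\{e\}},
\]
and we set $\Gamma:=N\rtimes_\psi G$. Adjoining $e$ to $S$ changes none of the
objects we consider, so we assume that $e\in S$.

Write $g\leq k$ when $k\in Sg$. This is a right-invariant preorder on $G$. It is
directed, because if $gk^{-1}=s^{-1}t$ with $s,t\in S$, then $sg=tk$ dominates
both $g$ and $k$. Taking $k=e$ shows that $S$ is cofinal in $G$.

For $s\in S$, let $p_s\in C^*(N/M)$ be the average of the canonical unitaries
$\delta_c$ over the finite normal subgroup $\psi_s(M)/M$. The action $\alpha$ of
\cite{LL, LR} is given by
\begin{equation}\label{defalpha}
\alpha_s(\delta_{nM})
=\frac{1}{|\psi_s(M):M|}\sum_{\{c\in N/M\,:\,c\subset\psi_s(nM)\}}\delta_c
=\delta_{\psi_s(n)M}\,p_s.
\end{equation}
(This defines an endomorphism because $p_s$ is a central projection, and
$\alpha_s\alpha_t=\alpha_{st}$ because $\alpha_s(p_t)=p_{st}\leq p_s$.) The
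crossed product $C^*(N/M)\rtimes_\alpha S$ is by definition generated by a
universal pair $(\pi,V)$, where $\pi$ is a unital representation of $C^*(N/M)$,
$V$ is a representation of $S$ by isometries, and
$V_s\pi(a)V_s^*=\pi(\alpha_s(a))$.

Giving $\pi$ on a Hilbert space $H$ is the same as giving a unitary
representation $Y_n=\pi(\delta_{nM})$ of $N$ which is trivial on $M$. The
average $\pi(p_s)$ is then the orthogonal projection $E_s$ onto $H^{\psi_s(M)}$,
and by (\ref{defalpha}) the covariance relation becomes
\begin{equation}\label{cov}
V_sY_nV_s^*=Y_{\psi_s(n)}E_s\quad\text{for $n\in N$ and $s\in S$.}
\end{equation}
So the category of representations of $C^*(N/M)\rtimes_\alpha S$ is the category
$\Cov$ of such \emph{covariant pairs} $(Y,V)$, in which a morphism is a bounded
operator intertwining all the $Y_n$, $V_s$ and $V_s^*$.

We split (\ref{cov}) into two conditions. The first is familiar from the
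presentation of the Bost-Connes algebra \cite{BC, LaR}.

\begin{lem}\label{split}
The relation \textup{(\ref{cov})} holds if and only if, for all $n\in N$ and
$s\in S$,
\begin{equation}\label{two}
V_sY_n=Y_{\psi_s(n)}V_s\quad\text{and}\quad V_sH=H^{\psi_s(M)}.
\end{equation}
\end{lem}

\begin{proof}
The second condition says that $V_sV_s^*=E_s$, which is the case $n=e$ of
(\ref{cov}). Given this, right multiplication by $V_s$ turns (\ref{cov}) into the
first condition, and right multiplication by $V_s^*$ turns it back.
\end{proof}

\begin{lem}\label{fix}
Let $R$ be a unitary representation of $\Gamma$ on $\HH$, let $H:=\HH^M$, and
let $P:\HH\to H$ be the orthogonal projection. Then $Y_n:=R_n|_H$ and
$V_s:=R_s|_H$ form a covariant pair $F(R)$ on $H$, and
\begin{equation}\label{compress}
PR_n=Y_nP\quad\text{and}\quad PR_s^*=V_s^*P\quad\text{for $n\in N$, $s\in S$.}
\end{equation}
If $B$ intertwines $R$ and $R'$, then $P'B=BP$, and $F(B):=B|_H$ is a morphism
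from $F(R)$ to $F(R')$. Thus we have a functor $F:\CC(\Gamma,M)\to\Cov$.
\end{lem}

\begin{proof}
For every $\gamma\in\Gamma$ we have
\begin{equation}\label{translate}
R_\gamma\HH^M=\HH^{\gamma M\gamma^{-1}}.
\end{equation}
Hence $R_nH=H$, and $R_sH=\HH^{\psi_s(M)}$, which equals $H^{\psi_s(M)}$ because
$M\subset\psi_s(M)$. Since $sn=\psi_s(n)s$ in $\Gamma$, both conditions in
(\ref{two}) hold. The operator $P^*$ is the inclusion of $H$ in $\HH$, so
$R_{n^{-1}}P^*=P^*Y_{n^{-1}}$ and $R_sP^*=P^*V_s$; taking adjoints gives
(\ref{compress}). Finally, $B$ and $B^*$ are both intertwiners, so both carry
$M$-fixed vectors to $M$-fixed vectors. Thus $P'B=BP$, and $B|_H$ intertwines
the operators $Y_n$, $V_s$ and $V_s^*=PR_s^*|_H$ with their counterparts for $R'$.
\end{proof}

\section{The dilation as a space of bounded functions}\label{secdil}

We first describe the completion. The subgroups $M_g:=\psi_g^{-1}(M)=g^{-1}Mg$
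are normal in $N$, and they decrease as $g\in G$ increases. Let
\[
N_\infty:=\Big\{x\in\prod_{g\in G}N/M_g\ :\ x_k\subset x_g
\text{ whenever }g\leq k\Big\}
\]
be the inverse limit of the discrete groups $N/M_g$. Since $G$ is directed, the
open subgroups $K_g:=\{x:x_g=M_g\}$ form a neighbourhood base at the identity.
The homomorphism $n\mapsto(nM_g)_g$ is injective, and its range meets every
coset of every $K_g$, so we can view $N$ as a dense subgroup of $N_\infty$; then
$N\cap K_g=M_g$. Since $\psi_k(M_{gk})=M_g$ and $\leq$ is right-invariant, the
formula
\[
\theta_k(x)_g:=\psi_k(x_{gk})
\]
defines an action of $G$ by automorphisms of $N_\infty$ which extends $\psi$.
Each $\theta_k$ is continuous, because each coordinate of $\theta_k(x)$ depends
on just one coordinate of $x$. With $G$ discrete, $\Gamma$ is therefore a dense
subgroup of the topological group $\Gamma_\infty:=N_\infty\rtimes_\theta G$.

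Because $S$ is cofinal, $N_\infty=\varprojlim_{s\in S}N/M_s$, and the open
subgroup $K:=K_e$ is the compact group $\varprojlim_{s\in S}M/M_s$. Thus
$\Gamma_\infty$ is locally compact, and it is the group defined in
\cite[\S2]{LR}.

Now let $(Y,V)$ be a covariant pair on $H$. Composing with the homomorphism
$x\mapsto x_e\in N/M$ extends $Y$ to a representation of $N_\infty$ which is
trivial on $K$, and which we still call $Y$. We have
\begin{equation}\label{commute}
V_sY_x=Y_{\theta_s(x)}V_s\quad\text{and}\quad
Y_xV_s^*=V_s^*Y_{\theta_s(x)}\quad\text{for $x\in N_\infty$, $s\in S$.}
\end{equation}
Indeed, the two sides of the first equation are locally constant in $x$ and
agree on $N$, and the second equation is the adjoint of the first for $x^{-1}$.

\begin{thm}\label{dilation}
Let $(Y,V)$ be a covariant pair on $H$, and let $\widehat H$ be the space of
bounded functions $f:G\to H$ such that
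\begin{equation}\label{mart}
f(g)=V_s^*f(sg)\quad\text{for all $g\in G$ and $s\in S$.}
\end{equation}
Then $\widehat H$ is a Hilbert space in the supremum norm, and
\begin{equation}\label{defT}
(T_{xk}f)(g):=Y_{\theta_g(x)}f(gk)\quad\text{for $x\in N_\infty$ and $g,k\in G$}
\end{equation}
defines a continuous unitary representation $T$ of $\Gamma_\infty$ on
$\widehat H$. There is a unitary $\iota$ of $H$ onto $\widehat H^M$ such that
\begin{equation}\label{defiota}
(\iota h)(s^{-1}t)=V_s^*V_th\quad\text{for $s,t\in S$.}
\end{equation}
It satisfies $T_{xt}\iota=\iota Y_xV_t$ for $x\in N_\infty$ and $t\in S$, and the
subspaces $T_g\iota H$ for $g\in G$ have dense span in $\widehat H$.
\end{thm}

\begin{proof}
The space $\widehat H$ is closed in $\ell^\infty(G,H)$, and hence is complete.
For $f\in\widehat H$, (\ref{mart}) implies that $\|f(g)\|$ increases with $g$, so
$\|f\|=\lim_{s\in S}\|f(s)\|$. In particular, $f$ is determined by its values on
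$S$. By polarisation, the limit
\[
(f\mid f'):=\lim_{s\in S}\,(f(s)\mid f'(s))
\]
exists, and it is an inner product which gives the supremum norm.

Formula (\ref{defT}) defines an action of $\Gamma_\infty$ by linear isometries of
$\ell^\infty(G,H)$, since $T_e=1$ and
\[
(T_{xk}T_{yl}f)(g)=Y_{\theta_g(x)}Y_{\theta_{gk}(y)}f(gkl)
=(T_{x\theta_k(y)kl}f)(g).
\]
For $f\in\widehat H$, (\ref{commute}) gives
\[
V_s^*(T_{xk}f)(sg)=V_s^*Y_{\theta_{sg}(x)}f(sgk)
=Y_{\theta_g(x)}V_s^*f(sgk)=(T_{xk}f)(g).
\]
So $\widehat H$ is invariant, and $T$ is a unitary representation on it.

Next we construct $\iota$. If $s^{-1}t=s_1^{-1}t_1$, choose $u,u_1\in S$ with
$us=u_1s_1$; then $ut=u_1t_1$, and
$V_s^*V_t=V_{us}^*V_{ut}=V_{s_1}^*V_{t_1}$. Thus (\ref{defiota}) defines a
bounded function $\iota h$ on $G$. It satisfies (\ref{mart}): if $r\in S$ and
$rg=s^{-1}t$, then $g=(sr)^{-1}t$, so
$(\iota h)(g)=V_r^*V_s^*V_th=V_r^*(\iota h)(rg)$. For $s\in S$ we have
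$(\iota h)(s)=V_sh$. Hence $\iota$ is an isometry, and
\[
(T_{xt}\iota h)(s)=Y_{\theta_s(x)}V_sV_th=V_sY_xV_th=(\iota Y_xV_th)(s),
\]
so that $T_{xt}\iota=\iota Y_xV_t$. In particular, the vectors in $\iota H$ are
fixed by $K$, and hence by $M$.

Conversely, suppose that $f\in\widehat H^M$ and $s\in S$. Then
$f(s)=(T_mf)(s)=Y_{\psi_s(m)}f(s)$ for all $m\in M$, so $f(s)$ belongs to
$H^{\psi_s(M)}$, which is $V_sH$ by Lemma~\ref{split}. Therefore
\[
f(s)=V_sV_s^*f(s)=V_sf(e).
\]
Thus $f=\iota(f(e))$, and we have proved that $\iota H=\widehat H^M$.

For any $f\in\widehat H$, we have
$(f\mid\iota h)=\lim_s(f(s)\mid V_sh)=(f(e)\mid h)$, and hence
$(f\mid T_g^*\iota h)=(f(g)\mid h)$. So only $0$ is orthogonal to all the
subspaces $T_g\iota H$, and they have dense span. Each vector in $T_g\iota H$ is
fixed by the open subgroup $gKg^{-1}$, and therefore has a continuous orbit map.
Since $T$ is unitary, it follows that $T$ is continuous.
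\end{proof}

We write $D(Y,V):=T$. If $A:(Y,V)\to(Y',V')$ is a morphism in $\Cov$, we set
$D(A)f:=A\circ f$. Formulas (\ref{mart}), (\ref{defT}) and (\ref{defiota}) show
in turn that $D(A)$ is a bounded operator from $\widehat H$ to $\widehat{H'}$,
that it intertwines $T$ and $T'$, and that
\begin{equation}\label{natural}
D(A)\iota=\iota'A.
\end{equation}
So $D$ is a functor from $\Cov$ to the category $\Rep\Gamma_\infty$ of
continuous unitary representations of $\Gamma_\infty$.

\section{The main theorem}\label{secmain}

It remains to see that every representation in $\CC(\Gamma,M)$ comes from the
construction of \S\ref{secdil}. The function attached to a vector will be the
list of the $M$-fixed components of its translates.

\begin{thm}[Larsen and Raeburn]\label{main}
Restricting representations of $N_\infty\rtimes_\theta G$ to $N\rtimes_\psi G$
gives an equivalence $\Res:\Rep\Gamma_\infty\to\CC(\Gamma,M)$. The functor $F$
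is an equivalence from $\CC(\Gamma,M)$ to the category $\Cov$ of representations
of $C^*(N/M)\rtimes_\alpha S$, with quasi-inverse $\Res\circ D$.
\end{thm}

\begin{proof}
We first check that $\Res$ takes values in $\CC(\Gamma,M)$, using a standard
convexity argument (compare \cite{AB}). Let $R$ be a continuous unitary
representation of $\Gamma_\infty$ on $\HH$, let $\xi\in\HH$ and let
$\epsilon>0$. Since $M_g\subset K_g$, there is some $g\in G$ for which the
$M_g$-orbit of $\xi$ lies in the closed ball of radius $\epsilon$ about $\xi$.
The closed convex hull of this orbit lies in the same ball, and is
$M_g$-invariant. Its unique element of least norm therefore belongs to
$\HH^{M_g}$, which is $R_g^*\HH^M$ by (\ref{translate}). Thus $\HH^M$ generates
$R|_\Gamma$.

Theorem~\ref{dilation} and (\ref{natural}) now say that $\iota$ is a natural
isomorphism from the identity functor on $\Cov$ to $F\circ\Res\circ D$.

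For the other composition, let $R\in\CC(\Gamma,M)$ act on $\HH$. Take $H$, $P$
and $(Y,V)=F(R)$ as in Lemma~\ref{fix}, let $T=D(Y,V)$, and define
\[
(J\xi)(g):=PR_g\xi\quad\text{for $\xi\in\HH$ and $g\in G$.}
\]
From (\ref{compress}) we obtain
\begin{align*}
V_s^*(J\xi)(sg)&=PR_s^*R_{sg}\xi=(J\xi)(g),\ \text{ and}\\
(JR_{nk}\xi)(g)&=PR_{\psi_g(n)}R_{gk}\xi=Y_{\psi_g(n)}(J\xi)(gk)=(T_{nk}J\xi)(g).
\end{align*}
So $J$ is a contraction from $\HH$ to $\widehat H$ which intertwines $R$ and
$T|_\Gamma$. For $h\in H$ and $s\in S$ we have $(Jh)(s)=V_sh$, so $J|_H=\iota$,
and $J$ maps each translate $R_\gamma H$ isometrically onto $T_\gamma\iota H$. By
(\ref{translate}), the translates of $H$ are the subspaces $\HH^{M_g}$. These
increase with $g$, so their union is a subspace, and it is dense because
$R\in\CC(\Gamma,M)$. Thus $J$ is an isometry. Its range contains every
$T_g\iota H$, so by Theorem~\ref{dilation} it is unitary. If $B$ intertwines $R$
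and $R'$, then
\[
(J'B\xi)(g)=P'BR_g\xi=BPR_g\xi=\big(D(F(B))J\xi\big)(g).
\]
Hence $J$ is a natural isomorphism from the identity functor on $\CC(\Gamma,M)$
to $\Res\circ D\circ F$. This proves the second assertion.

We have also shown that each $R\in\CC(\Gamma,M)$ is the restriction of a
continuous unitary representation of $\Gamma_\infty$, namely
$\gamma\mapsto J^*T_\gamma J$. The functor $\Res$ is full and faithful, because
an intertwining relation extends by continuity from the dense subgroup $\Gamma$
to $\Gamma_\infty$. So $\Res$ is an equivalence too.
\end{proof}

\section{Examples}\label{secex}

Our first example explains the connection with martingales, and the second shows
how the theorem identifies a dilation without calculation.

\begin{example}
Let $\mu$ be the left Haar measure on $N_\infty$ with $\mu(K)=1$, and let
$\Gamma_\infty$ act on $L^2(N_\infty)$ by
\[
(R_{xk}\xi)(y)=\mu(\theta_k(K))^{-1/2}\,\xi(\theta_k^{-1}(x^{-1}y)).
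\]
Since $M_g$ is dense in $K_g$, the $M_g$-fixed vectors are the functions which
are constant on the cosets of $K_g$. In particular, $H=\ell^2(N/M)$ and $Y$ is
the regular representation. Condition (\ref{mart}) says that
$g\mapsto R_g^*f(g)$ is a martingale for the partitions of $N_\infty$ into
cosets of $K_g$, and $R_g^*(J\xi)(g)$ is obtained by averaging $\xi$ over these
cosets. So here the surjectivity of $J$ is the statement that every
$L^2$-bounded martingale consists of the conditional expectations of an $L^2$
function.
\end{example}

\begin{example}
The Bost-Connes system has $S=\N^*$, $G=\Q_+^*$, $N=\Q$, $M=\Z$ and
$\psi_g(r)=r/g$. Let $\{\epsilon_a\}$ be the usual basis of $\ell^2(\Q_+^*)$, and
define a representation of $\Gamma$ by letting $r\in N$ and $g\in G$ act by
\[
\epsilon_a\mapsto e^{2\pi iar}\epsilon_a\quad\text{and}\quad
\epsilon_a\mapsto\epsilon_{ga},
\]
respectively. The space of $\Z$-fixed vectors is $\ell^2(\N^*)$, and it
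generates. So the same formulas define a covariant pair $(Y,V)$ on
$\ell^2(\N^*)$, which is one of the representations studied in \cite{BC}, and
$J$ identifies $D(Y,V)|_\Gamma$ with the representation on $\ell^2(\Q_+^*)$.
\end{example}

\appendix
\section{Agreement with dilation-extension}

In \cite{LR}, the representation of $\Gamma_\infty$ associated to a covariant
pair $(Y,V)$ is Laca's \emph{dilation-extension} \cite[Lemma~2.3]{L}. Write $W$
and $U$ for the restrictions of a representation of $\Gamma_\infty$ to
$N_\infty$ and $G$, and $\pi_W$ for the integrated form of $W$ with respect to
the Haar measure $\mu$ with $\mu(K)=1$. Then the dilation-extension acts on a
Hilbert space containing $H$, and is specified by two properties:
\begin{itemize}
\item[(a)] $U_s|_H=V_s$ for $s\in S$, and $\bigcup_{s\in S}U_s^*H$ is dense;
\item[(b)] $\pi_W(\chi_{nK})|_H=Y_n$ for $n\in N$.
\end{itemize}

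When we identify $H$ with $\iota H$, our representation $T=D(Y,V)$ has both
properties. Property (a) follows from Theorem~\ref{dilation}, because the
subspaces $T_g^*\iota H=\widehat H^{M_g}$ increase with $g$ and $S$ is cofinal.
For (b), we have
\[
\pi_W(\chi_{nK})\iota h=\int_K T_{nz}\iota h\,d\mu(z)
=\int_K\iota Y_{nz}h\,d\mu(z)=\iota Y_nh.
\]

The inverse functor in \cite{LR} is restriction-compression, which cuts a
representation down to the range of $\pi_W(\chi_K)$. This range is the space of
$K$-fixed vectors, which is the space of $M$-fixed vectors because $M$ is dense
in $K$. Thus restriction-compression is the functor $F\circ\Res$, and
Theorem~\ref{main} gives the same equivalences as \cite{LR}.

\end{document}
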